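\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Virtual knots modulo mutation and virtualization\\do not embed in graph-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Reidemeister moves act on the interlacement graphs of virtual knot diagrams, and the resulting operations make sense for arbitrary looped graphs. We show that this extension identifies knots which are not related by mutation and virtualization. For every $k$ there are $2^{k}$ virtual knots whose interlacement graphs are Reidemeister equivalent, although every sequence of moves connecting two of them passes through a graph that comes from no knot diagram. Consequently, equivalent realizable graph-links need not be equivalent in the class of realizable graph-links. The proof uses a rooted form of Manturov's parity bracket. It is an invariant of virtual knots that depends only on the interlacement graph, but it has no Reidemeister invariant extension to all graphs.

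\bigskip

\textit{Keywords. }circle graph, graph-link, interlacement, isotropic system, mutation, parity bracket, Reidemeister move, virtual knot, virtualization

\bigskip

\textit{2020 Mathematics Subject Classification.} 57K12, 05C62, 05C50
\end{abstract}

\section{Introduction}

A \textit{virtual knot diagram} $D$ is a generic closed curve in the plane, each of whose double points is either a classical crossing or a virtual crossing \cite{Kv}. Listing the classical crossings as they occur along the curve, we obtain a double occurrence word, or equivalently a chord diagram. The \textit{interlacement graph} of $D$ has a vertex for each classical crossing, and two vertices are adjacent if their chords cross. The graphs that arise in this way are the \textit{circle graphs}. Attaching a loop to each vertex that represents a negative crossing produces the \textit{looped interlacement graph} $\mathcal{L}(D)$. Every circle graph, with any choice of loops, is $\mathcal{L}(D)$ for some $D$.

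Traldi and Zulli \cite{TZ} rewrote the Reidemeister moves as operations on $\mathcal{L}(D)$, allowed these operations to act on all looped graphs, and extended the Jones polynomial to the resulting equivalence classes. Ilyutko and Manturov \cite{IM, IM1} built the theory of \textit{graph-links} from a different kind of Euler circuit. Ilyutko \cite{I} proved that the two theories agree for knots, so we refer to a Reidemeister equivalence class of looped graphs as a \textit{graph-knot}. The multiply marked graphs of Traldi \cite{T4} accommodate both constructions.

We therefore have a function $\widetilde{\mathcal{L}}$ from virtual knots to graph-knots. Manturov showed that it is not surjective \cite{M1}. It is not injective either, because two operations on diagrams leave $\mathcal{L}(D)$ unchanged. One is \textit{virtualization}, which reverses an arrow of the Gauss diagram and keeps its sign. The other is \textit{mutation}. For a single diagram nothing else is lost, since two chord diagrams have the same interlacement graph if and only if they are related by mutations \cite{CL}.

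The question is whether anything more is lost when we pass to equivalence classes. A sequence of graph Reidemeister moves may leave the class of circle graphs and later return to it. Can such a sequence always be replaced by one that stays in the class? In the language of Ilyutko and Manturov: are two equivalent realizable graph-links equivalent in the class of realizable graph-links? (See \cite{FIKM} for the open problems of graph-link theory, and Section 5 of \cite{T4} for some identifications made by $\widetilde{\mathcal{L}}$.) A positive answer would be the analogue of a basic fact about virtual knots, that classical diagrams which are equivalent through virtual diagrams are equivalent through classical ones \cite{GPV, Ku}. We show that the answer is negative.

\begin{theorem}
\label{main} For every $k\geq1$ there are $2^{k}$ virtual knot diagrams with the following properties.

(a) Their looped interlacement graphs are all related by $\Omega.3$ moves.

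(b) Every sequence of graph Reidemeister moves that connects the graphs of two different diagrams includes a graph that is not a looped circle graph. This remains true if loops may be attached and removed at will along the way.

When $k=1$ each diagram has 24 classical crossings, and two $\Omega.3$ moves suffice in (a).
\end{theorem}

In particular, no two of these diagrams are related by Reidemeister moves, detour moves, virtualizations, mutations and crossing changes. The theorem also bears on the question of \cite{TZ}, which invariants of knots extend to graphs. An invariant that extends must be determined by $\mathcal{L}(D)$; we will see that for virtual knots this necessary condition is not sufficient.

Part (a) comes from a property of the $3\times3$ rook's graph. It is not a circle graph, but two different $\Omega.3$ moves turn it into one. The work lies in part (b), where no invariant of graph-knots can be of any help. We start from Manturov's \textit{parity bracket} \cite{M2}, which smooths the even crossings of a diagram and retains the odd ones. That bracket extends to all graphs \cite{IM1}, so it does not distinguish our examples. We modify it by leaving one even crossing unsmoothed, to serve as a \textit{root}. The root still takes part in third Reidemeister moves, and so the modified bracket can detect that a particular move is unavailable among circle graphs. The roots are selected by iterating Gaussian parity, as in the filtration of \cite{M2}. Summing over a distinguished crossing is a device familiar from Turaev's cobracket; see \cite{M1} for its use with the parity bracket, and \cite{Ni} for a general account.

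Section 2 describes the moves. In Section 3 we prove a rigidity theorem for rooted circle graphs. Section 4 contains the linear algebra of smoothing, and Section 5 defines the rooted bracket and proves its invariance. The examples are constructed in Section 6, and some consequences are drawn in Section 7. Our knots are not classical, and we do not settle the corresponding question for classical knots.

\section{Free moves}

Graphs are finite, and they are simple unless they are said to be looped. We write $a(u,v)\in GF(2)$ for an entry of the adjacency matrix $\mathcal{A}(G)$. The \textit{local complement} $G^{v}$ is obtained by toggling the adjacency of every two distinct neighbors of $v$.

\begin{definition}
A nonempty set $U\subseteq V(G)$ is \emph{balanced} if every vertex outside $U$ has an even number of neighbors in $U$. Two vertices that form a balanced set are \emph{twins}, and a balanced set of three vertices is a \emph{triad}. To \emph{switch} a triad $T$ is to toggle the three adjacencies within $T$; the resulting graph is denoted $G\triangle T$.
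\end{definition}

Twins may be adjacent or nonadjacent, and a single vertex forms a balanced set if and only if it is isolated.

\begin{definition}
A \emph{free move} adjoins or removes an isolated vertex, adjoins or removes two twins, or switches a triad. Two circle graphs are \emph{circle equivalent} if they are connected, up to isomorphism, by a sequence of free moves in which every graph is a circle graph.
\end{definition}

The moves $\Omega.1$, $\Omega.2$ and $\Omega.3$ of \cite{T4, TZ} are these three kinds of moves, subject to conditions on the loops. We need only two facts about them. First, every such move becomes a free move when loops are ignored, as does the effect on $\mathcal{L}(D)$ of every Reidemeister move on $D$. Second, it is an $\Omega.3$ move to switch a triad of mutually adjacent vertices, exactly one of which is looped.

The class of circle graphs is closed under taking induced subgraphs, disjoint unions and local complements; the last operation reverses the part of a double occurrence word that lies between the two occurrences of $v$ \cite{K}. The class is also closed under adjoining a twin $v^{\prime}$ of a vertex $v$ (replace the two occurrences of $v$ by $vv^{\prime}$ and $vv^{\prime}$, or by $vv^{\prime}$ and $v^{\prime}v$), and under attaching a leaf $v^{\prime}$ to $v$ (replace one occurrence of $v$ by $v^{\prime}vv^{\prime}$).

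\begin{definition}
A vertex of $G$ is \emph{odd} or \emph{even} according to its degree. Let $G_{ev}$ be the subgraph induced by the even vertices. The odd vertices of $G$ are of \emph{type 1}, the odd vertices of $G_{ev}$ are of \emph{type 2}, and the even vertices of $G_{ev}$ are of \emph{type 3}.
\end{definition}

\begin{lemma}
\label{types} A free move preserves the type of every vertex that it does not adjoin or remove. An isolated vertex is of type 3, and twins have the same type. The types in a triad are $(1,1,2)$, $(1,1,3)$, $(2,2,3)$ or $(3,3,3)$.
\end{lemma}

\begin{proof}
The assertions about isolated vertices are clear. Twins have equal degrees, and removing them does not change the parity of any other degree. If they are odd then $G_{ev}$ is unchanged. If they are even then they are twins in $G_{ev}$, and the same remarks apply there.

Switching a triad does not change the parity of any degree. The three degrees in a triad have an even sum, so the triad contains two odd vertices or none. In the first case the switch does not change $G_{ev}$. In the second case we have a triad of $G_{ev}$, and again the same remarks apply there.
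\end{proof}

\section{Rooted circle graphs}

A \textit{rooted graph} has one distinguished vertex, which we denote $t$. Isomorphisms are required to preserve roots. In this section a \textit{pair} is a set of two twins, neither of which is the root.

\begin{definition}
A \emph{rooted move} adjoins or removes a pair, or switches a triad that contains the root. Two rooted circle graphs are \emph{related} if they are connected, up to isomorphism, by a sequence of rooted moves in which every graph is a circle graph. A rooted circle graph is \emph{locked} if it has no pair, and no triad containing the root can be switched to produce a circle graph.
\end{definition}

\begin{theorem}
\label{locked} If two locked graphs are related then they are isomorphic.
\end{theorem}

The proof removes the peaks from a sequence of moves, in the manner of Newman's lemma \cite{Ne}. For distinct vertices $u$ and $v$, let $\Delta(u,v)$ be the set of vertices outside $\{u,v\}$ that are adjacent to exactly one of $u$, $v$. Thus $u$ and $v$ are twins if and only if $\Delta(u,v)=\emptyset$.

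\begin{lemma}
\label{twotriads} Suppose $\{t,p,u\}$ is a triad and $v$ is a fourth vertex. Then $\{t,p,v\}$ is a triad if and only if $\Delta(u,v)$ is $\emptyset$ or $\{t,p\}$.
\end{lemma}

\begin{proof}
A vertex outside $\{t,p,u,v\}$ has an even number of neighbors in $\{t,p,v\}$ if and only if it does not lie in $\Delta(u,v)$. As $\{t,p,u\}$ is a triad, $a(u,v)=a(v,t)+a(v,p)$. Hence $u$ has an even number of neighbors in $\{t,p,v\}$ if and only if $a(u,t)+a(u,p)=a(v,t)+a(v,p)$. This says that $\Delta(u,v)$ contains both or neither of $t$, $p$.
\end{proof}

\begin{lemma}
\label{twopairs} Let $P$ and $P^{\prime}$ be pairs in a rooted graph $G$, which need not be a circle graph. Then either $G-P\cong G-P^{\prime}$, or a single graph is obtained from each of $G-P$, $G-P^{\prime}$ by removing a pair.
\end{lemma}

\begin{proof}
If $P$ and $P^{\prime}$ are disjoint, use $G-P-P^{\prime}$. If $P=\{u,v\}$ and $P^{\prime}=\{v,y\}$ with $y\neq u$, then $u$ and $y$ have the same neighbors outside $\{u,v,y\}$, so $G-P\cong G-P^{\prime}$.
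\end{proof}

\begin{lemma}
\label{peak} Let $G_{0},\ldots,G_{k}$ be rooted circle graphs with $n$ vertices, such that $G_{i}=G_{i-1}\triangle T_{i}$ for a triad $T_{i}$ containing $t$. Let $\{u,v\}$ be a pair in $G_{0}$ and let $\{x,y\}$ be a pair in $G_{k}$. Then $G_{0}-u-v$ and $G_{k}-x-y$ are related through circle graphs with fewer than $n$ vertices.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ follows from Lemma \ref{twopairs}, so suppose $k\geq1$.

If $T_{1}$ contains both or neither of $u$, $v$ then $\{u,v\}$ is still a pair in $G_{1}$. Moreover $G_{1}-u-v$ either equals $G_{0}-u-v$ or is obtained from it by switching $T_{1}$, so the inductive hypothesis applies. We may therefore assume that $T_{1}=\{t,p,u\}$ with $p\neq v$. Arguing in the same way from the other end, we may assume that $T_{k}$ contains $x$ and not $y$. Observe that $\Delta(u,v)=\{t,p\}$ in $G_{1}$.

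\smallskip

\textit{Case 1: }$k=1$\textit{ and }$x=u$. Then $y\neq v$, because $u$ and $v$ are not twins in $G_{1}$. In $G_{0}$ we have $\Delta(u,y)=\{t,p\}$, so $\{t,p,y\}$ is a triad by Lemma \ref{twotriads}. Switch this triad in $G_{0}-u-v$. The effect is to toggle $a(t,p)$, and to give $y$ the neighbors that $v$ has in $G_{0}-u-y$. Renaming $y$ as $v$, we obtain $G_{1}-u-y$.

\smallskip

\textit{Case 2: }$k=1$\textit{ and }$x=p$. In $G_{0}$ we have $\Delta(p,y)=\{t,u\}$. If $y\neq v$ then this set would also contain $v$, the twin of $u$; hence $y=v$. It follows that $p$, $u$ and $v$ have the same neighbors outside $\{t,p,u,v\}$, and that $a(t,p)\neq a(t,v)=a(t,u)$ in $G_{0}$. Since the switch toggles $a(t,u)$, renaming $p$ as $u$ turns $G_{0}-u-v$ into $G_{1}-p-v$.

\smallskip

\textit{Case 3: }$k\geq2$. If $G_{1}$ has a pair, we apply the inductive hypothesis to $G_{0},G_{1}$ and to $G_{1},\ldots,G_{k}$. Suppose it has none. By Lemma \ref{twotriads}, both $\{t,p,u\}$ and $\{t,p,v\}$ are triads of $G_{1}$. The graph $F=G_{0}-u-v$ is obtained from $G_{1}-u-v$ by toggling $a(t,p)$. These statements are symmetric in $u$ and $v$, and we will make no further use of $G_{0}$.

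Suppose $T_{2}$ contains neither $u$ nor $v$. Then in $G_{1}$ each of $u$, $v$ has an even number of neighbors in $T_{2}$, so $T_{2}$ contains an even number of elements of $\Delta(u,v)=\{t,p\}$. Hence $T_{2}=\{t,p,z\}$ for some $z$. As $G_{1}$ has no pair, Lemma \ref{twotriads} gives $\Delta(u,z)=\Delta(v,z)=\{t,p\}$. But then $a(t,u)$, $a(t,v)$ and $a(t,z)$ are three distinct elements of $GF(2)$, which is impossible.

By symmetry, then, we may assume that $T_{2}=\{t,u,z\}$. If $z=p$ then $\{u,v\}$ is a pair in $G_{2}$ and $G_{2}-u-v=F$, so the inductive hypothesis applies. If $z\neq p$ (possibly $z=v$), Lemma \ref{twotriads} gives $\Delta(p,z)=\{t,u\}$ in $G_{1}$, so $\{p,z\}$ is a pair in $G_{2}$. Let $G^{\prime}=G_{1}\triangle\{t,p,u\}$. Both $\{u,v\}$ and $\{p,z\}$ are pairs in $G^{\prime}$, and
\[
G^{\prime}-u-v=F,\qquad G^{\prime}-p-z=G_{2}-p-z.
\]
(Each side of the second equality is $G_{1}-p-z$ with $a(t,u)$ toggled.) Lemma \ref{twopairs} relates the circle graphs $F$ and $G_{2}-p-z$ through their induced subgraphs, and the inductive hypothesis applies to $G_{2},\ldots,G_{k}$.
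\end{proof}

\begin{proof}[Proof of Theorem \ref{locked}]
Connect the two locked graphs by a sequence of rooted moves through circle graphs, chosen so that the largest number $n$ of vertices is as small as possible. Suppose both ends have fewer than $n$ vertices. Then each maximal run of $n$-vertex graphs is entered by adjoining a pair, continues by switches, and is left by removing a pair. Lemma \ref{peak} eliminates all of these runs, contradicting the choice of $n$.

So one end has $n$ vertices. A move at that end cannot adjoin a pair, by the definition of $n$. It cannot remove a pair or switch a triad, because the graph is locked. Hence there are no moves in the sequence.
\end{proof}

\section{Smoothing}

Smoothing a crossing of a knot diagram may produce a link of two components, so we need objects more general than graphs. We use Bouchet's isotropic systems and their minors \cite{B1, B2}, written in coordinates.

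Let $V$ be a finite set. A vector $\xi=(x,y)\in GF(2)^{V}\oplus GF(2)^{V}$ has the value $\xi_{v}=(x_{v},y_{v})$ at $v$. A \textit{system} on $V$ is a subspace $L$ that equals its own orthogonal complement with respect to the form $\sum_{v}(x_{v}y_{v}^{\prime}+y_{v}x_{v}^{\prime})$. In particular, $\dim L=|V|$. A \textit{shear} at $v$ replaces $y_{v}$ by $y_{v}+x_{v}$.

A system is \textit{graphic} if it contains no nonzero vector with $x=0$. In that case $L=\{(x,Bx)\}$ for a symmetric matrix $B$, and the entries of $B$ off the diagonal define the \textit{graph of }$L$. Shears change only the diagonal of $B$, so they do not affect this graph. A graph $G$ determines the system $L(G)=\{(x,\mathcal{A}(G)x)\}$.

We calculate with formal sums of systems, with coefficients in $GF(2)$.

\begin{definition}
\label{minor} Let $L$ be a system on $V$, let $X\subseteq V$, and choose a nonzero $\lambda_{v}\in GF(2)^{2}$ for each $v\in X$. Consider the map that forgets the coordinates in $X$, restricted to
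\[
\{\xi\in L:\xi_{v}\in\{0,\lambda_{v}\}\text{ for all }v\in X\}.
\]
If this map is injective, the corresponding \emph{minor} of $L$ is its image. Otherwise the minor is the formal sum $0$.
\end{definition}

The image is the symplectic reduction of $L$, so it is a system on $V-X$. (For link diagrams, the minors we have set equal to $0$ are those in which a free loop is created.) A composition of surjections is injective if and only if each of them is, so a minor may be formed one vertex at a time, in any order.

The minor at a single vertex is denoted $L|_{v}^{\lambda}$. We define linear operators of \textit{smoothing} and \textit{removal} by
\[
S_{v}L=L|_{v}^{(1,0)}+L|_{v}^{(1,1)}\qquad\text{and}\qquad R_{v}L=L|_{v}^{(0,1)},
\]
and we write $S_{X}=\prod_{v\in X}S_{v}$. A shear at $v$ exchanges the two terms of $S_{v}L$ and does not affect $R_{v}L$, while shears at other vertices commute with both operators. Definition \ref{minor} shows that $R_{v}L$ is a graphic system if and only if $L$ is. In that case the graph of $R_{v}L$ is obtained from the graph of $L$ by deleting $v$.

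\begin{lemma}
\label{schur} Let $G$ be a graph and let $X\subseteq V(G)$. Among the $2^{|X|}$ terms of $S_{X}L(G)$, an odd number are graphic systems. If $G$ is a circle graph then their graphs are circle graphs. If $X=\{v\}$ then there is just one graphic term, and its graph is $G^{v}-v$.
\end{lemma}

\begin{proof}
The terms are indexed by $\eta\in GF(2)^{X}$, with $\lambda_{v}=(1,\eta_{v})$. Write the adjacency matrix in blocks corresponding to $X$ and $Y=V(G)-X$, and put $B_{\eta}=\mathcal{A}_{XX}+\operatorname{diag}(\eta)$. The conditions of Definition \ref{minor} say that $B_{\eta}x_{X}=\mathcal{A}_{XY}x_{Y}$. So the term is graphic if and only if $B_{\eta}$ is invertible, and then its matrix is the Schur complement
\[
\mathcal{A}_{YY}+\mathcal{A}_{YX}B_{\eta}^{-1}\mathcal{A}_{XY}.
\]
Now $\det B_{\eta}$ is a multilinear polynomial in the $\eta_{v}$. Its sum over $GF(2)^{X}$ is therefore the coefficient of $\prod\eta_{v}$, which is 1. This proves the first assertion, and the displayed formula proves the last.

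A nonempty invertible symmetric matrix over $GF(2)$ has a principal submatrix equal to $(1)$ or to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the Schur complement may be calculated by eliminating such blocks in succession. Off the diagonal, these two kinds of steps replace a graph $F$ by $F^{v}-v$ and by $((F^{v})^{w})^{v}-v-w$ respectively. Both preserve the class of circle graphs.
\end{proof}

A \textit{polygon} of $L$ on $U\subseteq V$ is a vector $(x,y)\in L$ such that $x$ is the indicator function of $U$ and $y$ vanishes outside $U$. It is a \textit{bigon} if $|U|=2$ and a \textit{trigon} if $|U|=3$. Shears allow us to assume that a given polygon has $y=0$. A polygon persists in every nonzero minor taken at vertices outside $U$. A graphic system has a polygon on $U$ if and only if $U$ is balanced in its graph.

The next two lemmas are versions for systems of the calculations that underlie the parity bracket \cite{IM1, M2}.

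\begin{lemma}
\label{bigon} Suppose $L$ has a bigon on $\{u,v\}$. Then exchanging $u$ and $v$ preserves $L$ up to shears, and $S_{u}S_{v}L=R_{u}R_{v}L$.
\end{lemma}

\begin{proof}
Assume the bigon $\theta$ has $y=0$. Every $\xi\in L$ is orthogonal to $\theta$, so it has $y_{u}=y_{v}$. The exchange sends $\xi$ to $\xi+(x_{u}+x_{v})\theta\in L$. Consequently the two terms of $S_{u}S_{v}L$ with $\lambda_{u}\neq\lambda_{v}$ are equal, and they cancel. The term with $\lambda_{u}=\lambda_{v}=(1,0)$ is $0$, because $\theta$ lies in the kernel of the forgetful map. Finally, $\xi\mapsto\xi+y_{u}\theta$ maps the vectors of $L$ with $x_{u}=y_{u}$ and $x_{v}=y_{v}$ bijectively to those with $x_{u}=x_{v}=0$, and it changes no value outside $\{u,v\}$. So the remaining term is $R_{u}R_{v}L$.
\end{proof}

For $T=\{u,v,w\}$, let $L\triangle T$ be the image of $L$ under the map that adds $x_{v}+x_{w}$ to $y_{u}$, $x_{u}+x_{w}$ to $y_{v}$, and $x_{u}+x_{v}$ to $y_{w}$. This operation commutes with shears and with minors outside $T$, and it preserves the property of being graphic. If $T$ is a triad of $G$ then $L(G)\triangle T=L(G\triangle T)$.

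\begin{lemma}
\label{trigon} Suppose $L$ has a trigon with $y=0$ on $T=\{u,v,w\}$, and let $L^{\prime}=L\triangle T$. For $i\in\{0,1\}$ put $L_{i}=L|_{w}^{(1,i)}$ and $L_{i}^{\prime}=L^{\prime}|_{w}^{(1,i)}$.

(a) Each of $L_{0}$, $L_{0}^{\prime}$ is $0$ or has a bigon on $\{u,v\}$, and $R_{u}R_{v}L_{0}=R_{u}R_{v}L_{0}^{\prime}$.

(b) Up to shears, $L_{1}^{\prime}$ is obtained from $L_{1}$ by exchanging $u$ and $v$.
\end{lemma}

\begin{proof}
The trigon $\tau$ lies in both $L$ and $L^{\prime}$, and it provides the bigons in (a). The map $L\rightarrow L^{\prime}$ matches up the vectors that have $x_{u}=x_{v}=y_{w}=0$, and it changes no value outside $T$. This proves (a).

Orthogonality with $\tau$ gives $y_{u}+y_{v}+y_{w}=0$ on $L$ and on $L^{\prime}$, so neither $L_{1}$ nor $L_{1}^{\prime}$ is $0$. Let $\xi=(x,y)\in L$ have $x_{w}=y_{w}$, and let $\xi^{\prime}\in L^{\prime}$ be the image of $\xi+(x_{u}+x_{v})\tau$. Using $x_{w}=y_{w}=y_{u}+y_{v}$, we find that
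\[
\xi_{u}^{\prime}=(x_{v},\,y_{v}+x_{v}),\qquad\xi_{v}^{\prime}=(x_{u},\,y_{u}+x_{u}),\qquad x_{w}^{\prime}=y_{w}^{\prime}=x_{u}+x_{v}+x_{w}.
\]
Outside $T$, $\xi^{\prime}$ agrees with $\xi$. So exchanging $u$ and $v$ and shearing at both carries $L_{1}$ into $L_{1}^{\prime}$. The two have the same dimension, and (b) follows.
\end{proof}

\section{The rooted parity bracket}

Let $\mathcal{R}$ be the vector space over $GF(2)$ with one basis element $[F]$ for each class of related rooted circle graphs $F$.

Let $G$ be a circle graph and let $t$ be a vertex of type 2. Suppose $N$ is a system on a subset of $V(G)$ that contains $t$. Apply $S_{v}$ to $N$ at every vertex $v\neq t$ of this subset that is even in $G$, discard the terms that are not graphic, and root the graphs of the remaining terms at $t$. If these are all circle graphs, we denote the sum of their classes by $\{N\}_{t}\in\mathcal{R}$. It is not affected by shears. We also put $\{0\}_{t}=0$. By Lemma \ref{schur}, $\{L(G)\}_{t}$ is always defined.

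\begin{definition}
The \emph{rooted parity bracket} of a circle graph $G$ is
\[
\rho(G)=\sum_{t\text{ of type 2}}\{L(G)\}_{t}\in\mathcal{R}.
\]
\end{definition}

\begin{lemma}
\label{rules} Let $u$ and $v$ have the same type in $G$. In each equality below, the right-hand side is defined whenever the left-hand side is.

(a) If $N$ has a bigon on $\{u,v\}$ and $t\notin\{u,v\}$, then $\{N\}_{t}=\{R_{u}R_{v}N\}_{t}$.

(b) Suppose $N^{\prime}$ is obtained from $N$ by exchanging $u$ and $v$, up to shears. Then $\{N\}_{t}=\{N^{\prime}\}_{t}$ for $t\notin\{u,v\}$. If $u$ and $v$ are of type 2 then $\{N\}_{u}=\{N^{\prime}\}_{v}$.

(c) If $N$ has a bigon on $\{u,v\}$ and these vertices are of type 2, then $\{N\}_{u}=\{N\}_{v}$.
\end{lemma}

\begin{proof}
If $u$ and $v$ are even then (a) follows from Lemma \ref{bigon}. If they are odd then they are not smoothed, and they are twins in the graph of every graphic term. The operator $R_{u}R_{v}$ commutes with the smoothings, and it neither creates nor destroys graphic terms. Its effect on each graph is to remove these twins, which is a rooted move between circle graphs. In (b) the two sides are sums of isomorphic rooted graphs. Part (c) follows from (b) and Lemma \ref{bigon}.
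\end{proof}

\begin{theorem}
\label{invariance} Circle equivalent graphs have the same rooted parity bracket.
\end{theorem}

\begin{proof}
Consider one free move between circle graphs $G$ and $G^{\prime}$, and write $L=L(G)$, $L^{\prime}=L(G^{\prime})$. By Lemma \ref{types}, a vertex of both graphs has the same type in each.

If $G^{\prime}=G-v$ with $v$ isolated, then $v$ is of type 3. The two terms of $S_{v}L$ are $0$ and $L^{\prime}$, so $\rho(G)=\rho(G^{\prime})$.

Suppose $G^{\prime}=G-u-v$ with $u$ and $v$ twins. Lemma \ref{rules} (a) gives $\{L\}_{t}=\{L^{\prime}\}_{t}$ for each root $t\notin\{u,v\}$. If $u$ and $v$ are of type 2, their own contributions to $\rho(G)$ cancel by Lemma \ref{rules} (c).

Suppose $G^{\prime}=G\triangle T$. By Lemma \ref{types} we may write $T=\{u,v,w\}$, where $u$ and $v$ have the same type and $w$ is even. After applying the same shears to $L$ and $L^{\prime}$, we may use Lemma \ref{trigon}. For each root $t\neq w$ we have
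\[
\{L\}_{t}=\{L_{0}\}_{t}+\{L_{1}\}_{t}\qquad\text{and}\qquad\{L^{\prime}\}_{t}=\{L_{0}^{\prime}\}_{t}+\{L_{1}^{\prime}\}_{t}.
\]
Lemma \ref{rules} (b) shows that $\sum_{t\neq w}\{L_{1}\}_{t}=\sum_{t\neq w}\{L_{1}^{\prime}\}_{t}$. Parts (a) and (c) of that lemma show that
\[
\sum_{t\neq w}\{L_{0}\}_{t}=\sum_{t\notin T}\{R_{u}R_{v}L_{0}\}_{t}=\sum_{t\notin T}\{R_{u}R_{v}L_{0}^{\prime}\}_{t}=\sum_{t\neq w}\{L_{0}^{\prime}\}_{t}.
\]

It remains to consider the root $w$, when $w$ is of type 2. In this case $u$ and $v$ are odd, so no vertex of $T$ is smoothed. Hence the graphic terms of $\{L\}_{w}$ and $\{L^{\prime}\}_{w}$ correspond, and corresponding graphs differ by switching the triad $T$, which contains the root. Both graphs are circle graphs, by Lemma \ref{schur} applied to $G$ and to $G^{\prime}$. So they are related, and $\{L\}_{w}=\{L^{\prime}\}_{w}$.
\end{proof}

\section{The examples}

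Let $Q$ be the $3\times3$ rook's graph. Its vertices are the entries of the array
\[
\begin{matrix}
t & a & b\\
c & p & q\\
d & s & r
\end{matrix}
\]
and two vertices are adjacent if they share a row or a column. The sets
\[
T_{0}=\{t,p,r\}\qquad\text{and}\qquad T_{1}=\{t,q,s\}
\]
meet each row and each column once, so they are independent sets and they are triads.

\begin{lemma}
\label{rook} $Q\triangle T_{0}$ and $Q\triangle T_{1}$ are circle graphs, but $Q$ is not.
\end{lemma}

\begin{proof}
$Q\triangle T_{0}$ is the interlacement graph of the word
\[
a\,q\,r\,b\,c\,p\,q\,d\,t\,c\,s\,r\,d\,a\,p\,s\,b\,t.
\]
Exchanging the last two columns of the array gives an isomorphism between $Q\triangle T_{0}$ and $Q\triangle T_{1}$.

The fact that $Q$, the line graph of $K_{3,3}$, is not a circle graph is known, but here is a short proof. Suppose $Q$ is represented by chords. The vertices $a,b,q,c,d,s$ induce a 6-cycle, in this order. If $v$ is one of them then its three non-neighbors on the cycle induce a path, so their chords lie on one side of $v$. Let $J_{v}$ be the open arc of the circle on the other side of $v$. Two of these six arcs meet if and only if the corresponding vertices are adjacent.

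The complement of $J_{q}\cup J_{s}$ consists of two gaps. The arcs $J_{a}\cup J_{b}$ and $J_{c}\cup J_{d}$ are disjoint and each meets both $J_{q}$ and $J_{s}$, so they contain one gap apiece. The chord $t$ crosses $a$, $b$, $c$ and $d$, so it has one end in $J_{a}\cap J_{b}$ and the other in $J_{c}\cap J_{d}$. These two sets avoid $J_{q}\cup J_{s}$. Hence the ends of $t$ lie in different gaps, and $t$ separates $q$ from $s$. But $p$ crosses both $q$ and $s$ without crossing $t$, a contradiction.
\end{proof}

We now enlarge $Q$, in order to destroy its symmetry and to make all but two of the vertices odd. Fix $m\geq1$. A \textit{copy} of a vertex inherits the adjacencies of the original.

\begin{definition}
The graph $H=H(m)$ is obtained from $Q$ as follows.

1. Replace $a$ with a set $\alpha$ of two adjacent copies.

2. Replace $b$ with a set $\beta$ of four mutually adjacent copies.

3. Replace $d$ with $2m+1$ mutually nonadjacent copies. Call one of them $e$, and let $\delta$ be the set of the other $2m$.

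4. Put $\gamma=\{c\}$ and $Z=\alpha\cup\beta\cup\gamma\cup\delta$. Attach a new leaf $z^{\prime}$ to each $z\in Z$.

\noindent For $i\in\{0,1\}$, let $G_{i}=G_{i}(m)=H\triangle T_{i}$.
\end{definition}

The sets $T_{0}$ and $T_{1}$ are still triads in $H$. Each $G_{i}$ has $20+4m$ vertices. It is obtained from $Q\triangle T_{i}$ by adjoining twins and leaves, so it is a circle graph. The degrees in $H$ are as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
t & e & p & q & r & s\text{, }c & \alpha\text{, }\beta & \delta & \text{leaves}\\\hline
2m+8 & 4 & 5 & 7 & 2m+7 & 2m+5 & 9 & 5 & 1\\\hline
\end{array}
\]
So $t$ and $e$ are the only even vertices of $H$, $G_{0}$ and $G_{1}$. They are adjacent, and hence both are of type 2.

Let $M=H^{e}-e$ and $M_{i}=M_{i}(m)=G_{i}^{e}-e$, all rooted at $t$. The neighbors of $e$ are $t$, $c$, $r$ and $s$ in each of $H$, $G_{0}$ and $G_{1}$. Since $e\notin T_{i}$, the set $T_{i}$ is a triad of $M$, and $M_{i}=M\triangle T_{i}$.

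\begin{lemma}
\label{examples} (a) $M$ is not a circle graph.

(b) $M_{i}$ is a connected circle graph with no twins, and $T_{i}$ is its only triad that contains $t$.

(c) The rooted graphs $M_{0}$ and $M_{1}$ are not isomorphic.

(d) If $C$ is a circle graph with no twins, possibly empty, then the disjoint union $M_{i}\sqcup C$ is locked.
\end{lemma}

\begin{proof}
(a) The vertices $t,p,q,r,s$, together with one vertex from each of $\alpha$, $\beta$, $\gamma$ and $\delta$, induce a copy of $Q^{d}$ in $M$. Apply Lemma \ref{rook}.

(b) $M_{i}$ is a circle graph because $G_{i}$ is. Define the \textit{trace} of a vertex outside $Z$ to be the set of its neighbors in $Z$. The leaf $z^{\prime}$ has trace $\{z\}$, and the other traces in $M_{i}$ are
\[
t:\alpha\cup\beta\cup\delta,\quad p:\alpha\cup\gamma,\quad q:\beta\cup\gamma,\quad r:\beta\cup\gamma\cup\delta,\quad s:\alpha\cup\gamma\cup\delta.
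\]
It follows that $M_{i}$ is connected. Let $U$ be a balanced set which either has two elements, or has three elements including $t$.

If $U$ contains some $z\in Z$ then it must contain $z^{\prime}$. The set $\{z,z^{\prime}\}$ is not balanced, because $z$ has other neighbors. The set $\{t,z,z^{\prime}\}$ is not balanced either. Indeed, if $z\in\alpha\cup\beta$ then a vertex of $\delta$ has $t$ as its only neighbor in this set, and if $z\in\gamma\cup\delta$ then a vertex of $\alpha$ does.

So $U$ avoids $Z$, and the traces of its elements sum to $\emptyset$ modulo 2. The traces are all distinct, so $|U|=3$. The trace of $t$ has at least eight elements, and its sums with the traces of $p$, $q$, $r$, $s$ are the traces of $r$, $s$, $p$, $q$ respectively. Hence $U$ is $T_{0}$ or $T_{1}$. In $M_{0}$ the vertex $p$ is adjacent to all three elements of $T_{1}$, and in $M_{1}$ the vertex $q$ is adjacent to all three elements of $T_{0}$. So $U=T_{i}$.

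(c) An isomorphism would map $T_{0}$ to $T_{1}$, by (b). It would also preserve $Z$, which is the set of neighbors of vertices of degree 1. But $p$ has 3 neighbors in $Z$, while $q$ has 5 and $s$ has $2m+3$.

(d) The intersection of a balanced set with a connected component is empty or balanced. As $M_{i}$ has no balanced set of one or two vertices, a balanced set of at most three vertices lies entirely in $M_{i}$ or entirely in $C$. So $M_{i}\sqcup C$ has no twins, and $T_{i}$ is its only triad that contains $t$. Switching $T_{i}$ produces $M\sqcup C$, which is not a circle graph.
\end{proof}

\begin{proposition}
\label{difference} Let $C$ be a circle graph, possibly empty. Then there are circle graphs $C_{1},\ldots,C_{n}$ with no twins, such that $n$ is odd and
\[
\rho(G_{0}\sqcup C)+\rho(G_{1}\sqcup C)=\sum_{j=1}^{n}\bigl([M_{0}\sqcup C_{j}]+[M_{1}\sqcup C_{j}]\bigr).
\]
\end{proposition}

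\begin{proof}
Types in a disjoint union are the same as in its two parts. Let $L=L(H\sqcup C)$ and $L^{(i)}=L(G_{i}\sqcup C)=L\triangle T_{i}$.

First we show that a root $t^{\ast}\neq t$ makes the same contribution to the two brackets. For such a root the vertex $t$ is smoothed, and $t^{\ast}$ is not one of the odd vertices $p,q,r,s$. As $T_{0}$ and $T_{1}$ are independent sets in $H$, both trigons of $L$ have $y=0$, and Lemma \ref{trigon} applies to each of them with $w=t$.

By part (b) of that lemma, $L^{(0)}|_{t}^{(1,1)}$ and $L^{(1)}|_{t}^{(1,1)}$ differ only by shears and by the exchanges $p\leftrightarrow r$, $q\leftrightarrow s$. So these two terms contribute equally. Now let $N$, $N^{(0)}$ and $N^{(1)}$ be the minors of $L$, $L^{(0)}$ and $L^{(1)}$ with $\lambda_{t}=(1,0)$. By part (a) of Lemma \ref{trigon} we have $R_{p}R_{r}N^{(0)}=R_{p}R_{r}N$, and this minor is $0$ or has a bigon on $\{q,s\}$. Two applications of Lemma \ref{rules} (a) give
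\[
\{N^{(0)}\}_{t^{\ast}}=\{R_{p}R_{r}N\}_{t^{\ast}}=\{R_{q}R_{s}R_{p}R_{r}N\}_{t^{\ast}}.
\]
Reversing the roles of $T_{0}$ and $T_{1}$ gives the same value for $\{N^{(1)}\}_{t^{\ast}}$.

It remains to consider the root $t$. Here we smooth $e$ and the even vertices of $C$. By Lemma \ref{schur},
\[
\{L^{(i)}\}_{t}=\sum_{j=1}^{n}[M_{i}\sqcup C_{j}],
\]
where $n$ is odd and the circle graphs $C_{j}$ do not depend on $i$. Removing twins from $C_{j}$ is a rooted move on $M_{i}\sqcup C_{j}$, so we may assume that no $C_{j}$ has twins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\varepsilon\in\{0,1\}^{k}$ let
\[
G_{\varepsilon}=G_{\varepsilon_{1}}(1)\sqcup G_{\varepsilon_{2}}(2)\sqcup\cdots\sqcup G_{\varepsilon_{k}}(k).
\]
Attach a loop to the vertex $t$ of each part, and let $D_{\varepsilon}$ be a virtual knot diagram with the resulting looped interlacement graph. In $G_{i}(m)$ the triad $T_{i}$ consists of three mutually adjacent vertices, exactly one of which is now looped. So both steps of
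\[
G_{0}(m)\longleftrightarrow H(m)\longleftrightarrow G_{1}(m)
\]
are $\Omega.3$ moves. This proves (a), and also the last sentence of the theorem.

Suppose $\varepsilon\neq\varepsilon^{\prime}$. Change $\varepsilon$ into $\varepsilon^{\prime}$ one coordinate at a time, and apply Proposition \ref{difference} at each step. This expresses $\rho(G_{\varepsilon})+\rho(G_{\varepsilon^{\prime}})$ as a sum of classes of rooted graphs, all of which are locked by Lemma \ref{examples} (d). By Theorem \ref{locked}, two terms of the sum can cancel only if they are isomorphic.

Choose $m$ with $\varepsilon_{m}\neq\varepsilon_{m}^{\prime}$, and count the terms in which the connected component of the root is isomorphic to $M_{0}(m)$ as a rooted graph. By Lemma \ref{examples} (c), the step that changes the $m^{th}$ coordinate supplies an odd number of them. The other steps supply none, because their root components have different numbers of vertices. Hence $\rho(G_{\varepsilon})\neq\rho(G_{\varepsilon^{\prime}})$. By Theorem \ref{invariance}, $G_{\varepsilon}$ and $G_{\varepsilon^{\prime}}$ are not circle equivalent, and this is (b).
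\end{proof}

\section{Virtual knots and graph-links}

Let $\mathcal{M}$ be the set of virtual knots modulo mutation and virtualization. The function $\widetilde{\mathcal{L}}$ is well defined on $\mathcal{M}$.

\begin{corollary}
(a) The sizes of the fibers of $\widetilde{\mathcal{L}}$ in $\mathcal{M}$ have no finite upper bound. In particular there is no projection from graph-knots to $\mathcal{M}$, that is, no function that sends the class of $\mathcal{L}(D)$ to the class of $D$ for every $D$.

(b) There is an invariant of virtual knots that is determined by the interlacement graph of any diagram, but is not the composition of $\widetilde{\mathcal{L}}$ with an invariant of graph-knots.
\end{corollary}

\begin{proof}
Assign to each diagram the rooted parity bracket of its interlacement graph. A Reidemeister move on the diagram induces a free move between circle graphs. Detour moves, virtualizations, mutations and crossing changes do not change the interlacement graph. By Theorem \ref{invariance}, the assignment is invariant under all of these operations. It takes $2^{k}$ different values on the diagrams $D_{\varepsilon}$, which all define the same graph-knot.
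\end{proof}

The graphs $\mathcal{L}(D_{\varepsilon})$ carry no marks, and the moves connecting them are moves of \cite{T4}. So the knots $D_{\varepsilon}$ are also identified by Reidemeister equivalence of multiply marked graphs.

A graph-link in the sense of \cite{IM1} is a class of labeled graphs under five moves, $\Omega_{g}1$, $\Omega_{g}2$, $\Omega_{g}3$, $\Omega_{g}4$ and $\Omega_{g}4^{\prime}$. A labeled graph is \textit{realizable} if it is obtained from a rotating circuit of a virtual link diagram.

\begin{corollary}
For every $k$ there is a graph-link with $2^{k}$ realizable representatives, no two of which are connected by graph-link moves through realizable labeled graphs.
\end{corollary}

\begin{proof}
We use Ilyutko's correspondence \cite[Section 3]{I}. A labeled graph $\Gamma$ represents a graph-link of one component if $\mathcal{A}(\Gamma)+I$ is invertible, where the diagonal of $\mathcal{A}(\Gamma)$ records the framings; this property is preserved by the moves. Ilyutko associates to such a $\Gamma$ a looped graph whose adjacency matrix agrees with $(\mathcal{A}(\Gamma)+I)^{-1}$ off the diagonal. If $\Gamma$ is obtained from a knot diagram $D$ then this looped graph is $\mathcal{L}(D)$. He proves that the construction induces a bijection of equivalence classes. His proof shows that $\Omega_{g}4$ and $\Omega_{g}4^{\prime}$ do not change the associated graph up to isomorphism, and that each of the other three moves changes the underlying simple graph by one free move.

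Choose a labeled graph for each $D_{\varepsilon}$. By the bijection and Theorem \ref{main} (a), these labeled graphs represent a single graph-link. A sequence of realizable labeled graphs connecting two of them would give a circle equivalence between two of the $G_{\varepsilon}$, and we have seen that there is none.
\end{proof}

We close with two questions that remain open. First, can a fiber of $\widetilde{\mathcal{L}}$ in $\mathcal{M}$ be infinite? Second, must two \textit{classical} knots that define the same graph-knot be related by mutations? Every vertex of the interlacement graph of a classical diagram is of type 3, so $\rho$ vanishes there and gives no information. For the same reason, our methods do not decide whether classical knots that are equivalent under Reidemeister moves, detour moves and virtualizations must be isotopic \cite{FKM}.

\begin{thebibliography}{99}

\bibitem{B1}A. Bouchet, Isotropic systems, \textit{Europ. J. Combin.} \textbf{8} (1987) 231-244.

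\bibitem{B2}A. Bouchet, Graphic presentations of isotropic systems, \textit{J. Combin. Theory Ser. B} \textbf{45} (1988) 58-76.

\bibitem{CL}S. V. Chmutov and S. K. Lando, Mutant knots and intersection graphs, \textit{Algebr. Geom. Topol.} \textbf{7} (2007) 1579-1598.

\bibitem{FIKM}R. Fenn, D. P. Ilyutko, L. H. Kauffman and V. O. Manturov, Unsolved problems in virtual knot theory and combinatorial knot theory, \textit{Banach Center Publ.} \textbf{103} (2014) 9-61; arXiv:1409.2823.

\bibitem{FKM}R. Fenn, L. H. Kauffman and V. O. Manturov, Virtual knot theory -- unsolved problems, \textit{Fund. Math.} \textbf{188} (2005) 293-323.

\bibitem{GPV}M. Goussarov, M. Polyak and O. Viro, Finite-type invariants of classical and virtual knots, \textit{Topology} \textbf{39} (2000) 1045-1068.

\bibitem{I}D. P. Ilyutko, An equivalence between the set of graph-knots and the set of homotopy classes of looped graphs, \textit{J. Knot Theory Ramifications} \textbf{21} (2012); arXiv:1001.0360.

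\bibitem{IM}D. P. Ilyutko and V. O. Manturov, Introduction to graph-link theory, \textit{J. Knot Theory Ramifications} \textbf{18} (2009) 791-823.

\bibitem{IM1}D. P. Ilyutko and V. O. Manturov, Graph-links, arXiv:1001.0384.

\bibitem{Kv}L. H. Kauffman, Virtual knot theory, \textit{Europ. J. Combin.} \textbf{20} (1999) 663-691.

\bibitem{K}A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in \textit{Theory of Graphs}, Tihany (1966) (Academic Press, New York, 1968), pp. 219-230.

\bibitem{Ku}G. Kuperberg, What is a virtual link?, \textit{Algebr. Geom. Topol.} \textbf{3} (2003) 587-591.

\bibitem{M1}V. O. Manturov, On free knots and links, arXiv:0902.0127.

\bibitem{M2}V. O. Manturov, Parity in knot theory, \textit{Sb. Math.} \textbf{201} (2010) 693-733.

\bibitem{Ne}M. H. A. Newman, On theories with a combinatorial definition of ``equivalence'', \textit{Ann. Math.} \textbf{43} (1942) 223-243.

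\bibitem{Ni}I. Nikonov, Local transformations and functorial maps, arXiv:2301.12478.

\bibitem{T4}L. Traldi, A bracket polynomial for graphs, IV. Undirected Euler circuits, graph-links and multiply marked graphs, arXiv:1003.1560.

\bibitem{TZ}L. Traldi and L. Zulli, A bracket polynomial for graphs, I, \textit{J. Knot Theory Ramifications} \textbf{18} (2009) 1681-1709.

\end{thebibliography}
\end{document}
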